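\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\xv}{\vec{x}}
\newcommand{\gb}{\bar{g}}
\renewcommand{\d}{\partial}
\newcommand{\TSigma}{T\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\nablab}{\bar{\nabla}}
\newcommand{\Gammab}{\bar{\Gamma}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Curvature in terms of Nambu brackets: a short proof]{A short proof of the Nambu bracket formulas\\ for the curvature of embedded manifolds}
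\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Arnlind, Hoppe and Huisken expressed Weingarten's formula, the Ricci
  curvature and the Codazzi-Mainardi equations of an embedded manifold
  through Nambu brackets. We derive these results from one application
  of the product rule and one count of indices, assuming neither Gauss'
  equation nor the Codazzi-Mainardi equations. We also supply a
  projection that is missing from one of their auxiliary formulas in
  higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A volume form $\rho\,du^1\wedge\cdots\wedge du^n$ on a
manifold $\Sigma$ equips $C^\infty(\Sigma)$ with the Nambu bracket
\cite{Nam73}
\begin{align}\label{eq:bracket}
  \{f_1,\ldots,f_n\}=\frac{1}{\rho}\,\eps^{a_1\cdots a_n}
  (\d_{a_1}f_1)\cdots(\d_{a_n}f_n),
\end{align}
and one may ask how much of the geometry of an embedding of $\Sigma$ is
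visible to this operation. The question comes from Membrane Theory,
where functions on a surface are approximated by matrices and brackets
by commutators \cite{Hop82}, so that a formula built from products and
brackets has a matrix counterpart.

Arnlind, Hoppe and Huisken \cite{AHH10} gave an answer for any
dimension $n\geq2$, any codimension and any Riemannian ambient space.
Their main results are bracket formulas for the Ricci curvature and for
the Codazzi-Mainardi equations \cite[Theorems 3.6 and 5.6]{AHH10}. We
prove both in the same generality, as Theorem \ref{thm:ricci} and
Theorem \ref{thm:CM}.

The proofs in \cite{AHH10,AHH12} quote the equations of Gauss and of
Codazzi-Mainardi and translate each of them into brackets, with the help
of a cofactor expansion. Arnlind and Huisken \cite{AH11,AH14} later
organized the theory around the projection onto $\TSigma$, and
\cite{AH14} is the shortest treatment known to us. It still quotes
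Gauss' equation. It finds the Codazzi-Mainardi equations, in a different
form, by commuting projected derivatives of a normal vector. This needs
a lemma on the derivative of the projection, and a further computation
to recover the classical form.

The simplification offered here is that both theorems are cases of a
single formula, for the tangential part of a second derivative
$\nablab_a\nablab_bU$ (Lemma \ref{lem:product}). A tangent field $U$
gives the Ricci curvature, and a normal field gives the Codazzi-Mainardi
equations directly in the required form. The metric is expressed through
brackets by counting the non-zero terms of a sum (Lemma
\ref{lem:count}). Thus no structure equation is quoted, and we need no
cofactor expansion, no derivative of the projection and no conversion
between different forms of the Codazzi-Mainardi equations.

The ingredients have a history. Differentiating twice and projecting is
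the classical way to the structure equations \cite[Chapter VII]{KN69};
see \cite{OMP25} for general sub-bundles, where the Gauss and
Codazzi-Mainardi equations are derived one after the other. The identity
in Lemma \ref{lem:count} is essentially that of \cite[Proposition
3.2]{AHH10}, and it serves as the basic assumption in \cite{AH14}. What
we contribute is the shorter route, together with a correction to
\cite[Proposition 5.4]{AHH10}.

Section \ref{sec:prelim} fixes the notation and proves the formula for
second derivatives. Weingarten's formula and the Ricci curvature are
treated in Section \ref{sec:algebraic}, and the Codazzi-Mainardi
equations in Section \ref{sec:CM}. Section \ref{sec:surface} gives a
surface for which the correction is needed.

\section{Preliminaries}\label{sec:prelim}

\noindent Let $\Sigma$, of dimension $n\geq2$, be embedded in a
Riemannian manifold $(M,\gb)$ of dimension $m=n+p$. All statements are
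local. We describe the embedding by functions $x^i(u^1,\ldots,u^n)$,
write $\ip{\cdot}{\cdot}$ for $\gb$, and put
\begin{align*}
  e_a=(\d_ax^i)\d_i,\qquad g_{ab}=\ip{e_a}{e_b},\qquad g=\det(g_{ab}).
\end{align*}
Let $N_A=n_A^i\d_i$, for $A=1,\ldots,p$, be an orthonormal frame of the
normal bundle, and let $\pi$ be the orthogonal projection onto
$\TSigma$. The indices $a,b,c,d,q$ take $n$ values and the indices
$i,j,k,l,r,s$ take $m$ values; both kinds are summed when repeated.

On vector fields along $\Sigma$, the Levi-Civita connection of $M$ acts as
\begin{align}\label{eq:connection}
  \nablab_a=\d_a+(\d_ax^k)\Gammab_k,
\end{align}
where $\Gammab_k$ is the matrix of Christoffel symbols
$(\Gammab_k)^i_j=\Gammab^i_{kj}$. This connection is metric, it
satisfies $\nablab_ae_b=\nablab_be_a$, and its curvature is
$\Rb(e_a,e_b)=[\nablab_a,\nablab_b]$. On tangent fields $\pi\nablab$
inherits the first two properties. It is therefore the Levi-Civita
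connection $\nabla$ of $\Sigma$, with curvature
$R(e_a,e_b)=[\nabla_a,\nabla_b]$.

The Weingarten maps are defined by $W_AX=-\pi\nablab_XN_A$.
Differentiating $\ip{Y}{N_A}=0$ and $\ip{N_A}{N_B}=\delta_{AB}$ gives,
for tangent fields $X$ and $Y$,
\begin{align}
  \ip{\nablab_XY}{N_A}&=\ip{W_AX}{Y}=\ip{X}{W_AY},\label{eq:sym}\\
  \ip{\nablab_XN_A}{N_B}&=-\ip{\nablab_XN_B}{N_A},\label{eq:skew}
\end{align}
where the second equality in \eqref{eq:sym} follows from the first and
$\nablab_ae_b=\nablab_be_a$.

\begin{lemma}\label{lem:product}
  Every vector field $U$ along $\Sigma$ satisfies
  \begin{align}\label{eq:product}
    \pi\nablab_a\nablab_bU=\nabla_a\big(\pi\nablab_bU\big)
    -\sum_{B=1}^p\ip{\nablab_bU}{N_B}\,W_Be_a.
  \end{align}
\end{lemma}

\begin{proof}
  Apply $\pi\nablab_a$ to
  $\nablab_bU=\pi\nablab_bU+\sum_B\ip{\nablab_bU}{N_B}N_B$. The
  derivatives of the coefficients drop out, since $\pi N_B=0$.
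\end{proof}

\section{Algebraic formulation}\label{sec:algebraic}

\noindent Fix a non-vanishing density $\rho$, with bracket
\eqref{eq:bracket}, and set $\gamma=\sqrt{g}/\rho$. For multi-indices
$I=i_1\cdots i_{n-1}$ and $J=j_1\cdots j_{n-1}$ we abbreviate
\begin{align*}
  \{h,\xv^I\}=\{h,x^{i_1},\ldots,x^{i_{n-1}}\},\qquad
  \gb_{IJ}=\gb_{i_1j_1}\cdots\gb_{i_{n-1}j_{n-1}}.
\end{align*}
Written out in brackets, the two tensors of \cite{AHH10} that we need are
\begin{align*}
  (\P^2)^{ik}&=\frac{1}{(n-1)!}\{x^i,\xv^I\}\{x^k,\xv^J\}\,\gb_{IJ},\\
  (\B_A)^{ik}&=-\frac{1}{(n-1)!}\{x^i,\xv^I\}
  \Big(\{n_A^k,\xv^J\}+\{x^l,\xv^J\}\Gammab^k_{lj}n_A^j\Big)\gb_{IJ}.
\end{align*}
They act on $TM$ after the second index is lowered with $\gb$. Traces
over $TM$ and over $\TSigma$ are written $\Tr$ and $\tr$, respectively.

\begin{lemma}\label{lem:count}
  For $h_1,h_2\in C^\infty(\Sigma)$ one has
  \begin{align*}
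    \frac{1}{(n-1)!}\{h_1,\xv^I\}\{h_2,\xv^J\}\,\gb_{IJ}
    =\gamma^2g^{ab}(\d_ah_1)(\d_bh_2).
  \end{align*}
\end{lemma}

\begin{proof}
  Neither side is affected by linear changes of the coordinates $u$ and
  $x$. At a given point we may therefore assume $\gb_{ij}=\delta_{ij}$
  and $\d_ax^i=\delta_a^i$, so that $\gamma=1/\rho$. Then $\{h,\xv^I\}$
  vanishes unless $I$ is an ordering of
  $\{1,\ldots,n\}\setminus\{a\}$ for some $a$. In that case it equals
  $\pm\gamma\,\d_ah$, with a sign depending only on $I$. Each $a$ occurs
  for $(n-1)!$ multi-indices.
\end{proof}

\noindent Inserting the lemma in the two definitions gives, for $V\in TM$,
\begin{align}\label{eq:PB}
  \P^2(V)=\gamma^2g^{ab}\ip{e_b}{V}e_a,\qquad
  \B_A(V)=-\gamma^2g^{ab}\ip{\nablab_bN_A}{V}e_a.
\end{align}
For tangent $X$ we have $-\ip{\nablab_bN_A}{X}=\ip{e_b}{W_AX}$ by
\eqref{eq:sym}. Moreover, a map with values in $\TSigma$ has the same
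trace as its restriction to $\TSigma$. Hence
\begin{align}\label{eq:dictionary}
  \P^2=\gamma^2\pi,\qquad \B_A|_{\TSigma}=\gamma^2W_A,\qquad
  \Tr\B_A=\gamma^2\tr W_A.
\end{align}
In particular $\gamma^2=\frac1n\Tr\P^2$ is itself a bracket expression.
By \eqref{eq:PB} and \eqref{eq:skew} we also have
$\ip{\B_B(N_A)}{X}=\gamma^2\ip{\nablab_XN_A}{N_B}$. Splitting
$\nablab_XN_A$ into tangential and normal parts thus gives Weingarten's
formula in the form
\begin{align*}
  \gamma^2\nablab_XN_A=-\B_A(X)+\sum_{B=1}^p\ip{\B_B(N_A)}{X}N_B.
\end{align*}

\noindent We now apply Lemma \ref{lem:product} to a tangent field. The
Ricci curvature of $\Sigma$ is the map of $\TSigma$ given by
$\R(X)=g^{qd}g^{ac}\ip{R(e_c,e_d)X}{e_a}e_q$.

\begin{theorem}[{\cite[Theorem 3.6]{AHH10}}]\label{thm:ricci}
  Every $X\in\TSigma$ satisfies
  \begin{align*}
    \R(X)=g^{qd}g^{ac}\ip{\Rb(e_c,e_d)X}{e_a}e_q
    +\frac{1}{\gamma^4}\sum_{A=1}^p\Big[(\Tr\B_A)\B_A(X)-\B_A^2(X)\Big].
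  \end{align*}
\end{theorem}

\begin{proof}
  Extend $X$ to a tangent field, put $U=X$ in \eqref{eq:product} and
  antisymmetrize. By \eqref{eq:sym}, the result is
  \begin{align*}
    R(e_c,e_d)X=\pi\Rb(e_c,e_d)X
    +\sum_{A=1}^p\Big[\ip{W_AX}{e_d}W_Ae_c-\ip{W_AX}{e_c}W_Ae_d\Big].
  \end{align*}
  The scalar product of the square bracket with $g^{ac}e_a$ is
  $\ip{(\tr W_A)W_AX-W_A^2X}{e_d}$. Multiply by $g^{qd}e_q$ and use
  \eqref{eq:dictionary}.
\end{proof}

\begin{remark}
  The version in \cite{AHH12} follows at once. By \eqref{eq:PB} one has
  $g^{ab}(\d_ax^i)(\d_bx^k)=\gamma^{-2}(\P^2)^{ik}$, so the first term
  in Theorem \ref{thm:ricci} equals
  \begin{align*}
    \gamma^{-4}(\P^2)^{ik}(\P^2)^{lr}\Rb_{ijkl}X^j\d_r,
    \qquad\text{where }\Rb_{ijkl}=\ip{\Rb(\d_k,\d_l)\d_j}{\d_i}.
  \end{align*}
  Taking the trace gives the scalar curvature
  \begin{align*}
    \tr\R=\frac{1}{\gamma^4}(\P^2)^{ik}(\P^2)^{jl}\Rb_{ijkl}
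    +\frac{1}{\gamma^4}\sum_{A=1}^p\Big[(\Tr\B_A)^2-\Tr\B_A^2\Big].
  \end{align*}
\end{remark}

\section{The Codazzi-Mainardi equations}\label{sec:CM}

\noindent Fix $f_1,\ldots,f_{n-2}\in C^\infty(\Sigma)$ (no functions if
$n=2$), and put
\begin{align*}
  \theta^{ab}&=\frac1\rho\,\eps^{aba_1\cdots a_{n-2}}
  (\d_{a_1}f_1)\cdots(\d_{a_{n-2}}f_{n-2}),\\
  \{h_1,h_2\}_f&=\{h_1,h_2,f_1,\ldots,f_{n-2}\}
  =\theta^{ab}(\d_ah_1)(\d_bh_2).
\end{align*}
Since $\theta^{ab}$ is antisymmetric, any functions
$\phi_1,\ldots,\phi_m$ on $\Sigma$ satisfy
\begin{align}\label{eq:curl}
  \theta^{ab}\d_a\big(\phi_k\,\d_bx^k\big)=\{\phi_k,x^k\}_f.
\end{align}
Following \cite{AHH10}, we let $D_XN_B$ be the normal part of
$\nablab_XN_B$ and define
\begin{align*}
  \W_A(X,Y)={}&(\nabla_XW_A)(Y)-(\nabla_YW_A)(X)\\
  &+\sum_{B=1}^p\Big[\ip{D_XN_B}{N_A}W_BY-\ip{D_YN_B}{N_A}W_BX\Big]
\end{align*}
and $\C_A=\C_A(f_1,\ldots,f_{n-2})=\frac12\theta^{ab}\W_A(e_a,e_b)$. In
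view of $\nabla_ae_b=\nabla_be_a$ and \eqref{eq:skew}, this definition
reads
\begin{align}\label{eq:C}
  \C_A=\theta^{ab}\Big[\nabla_a(W_Ae_b)
  -\sum_{B=1}^p\ip{\nablab_aN_A}{N_B}W_Be_b\Big].
\end{align}

\begin{theorem}[{\cite[Theorem 5.6]{AHH10}}]\label{thm:CM}
  For $A=1,\ldots,p$ and any $f_1,\ldots,f_{n-2}$ in $C^\infty(\Sigma)$,
  \begin{align*}
    \gamma^2\C_A(f_1,\ldots,f_{n-2})=(\P^2)^i_j
    \Big[\{x^k,\Gammab^j_{kr}\}_f
    -\{x^k,x^l\}_f\,\Gammab^j_{ks}\Gammab^s_{lr}\Big]n_A^r\,\d_i.
  \end{align*}
\end{theorem}

\begin{proof}
  Put $U=N_A$ in \eqref{eq:product} and contract with $\theta^{ab}$.
  After exchanging $a$ and $b$ in the sum, the right-hand side is the
  negative of \eqref{eq:C}. Thus
  \begin{align}\label{eq:CMshort}
    \C_A=-\pi\,\theta^{ab}\nablab_a\nablab_bN_A.
  \end{align}
  Now insert \eqref{eq:connection}. The terms containing derivatives of
  $N_A$ have a sum that is symmetric in $a$ and $b$, so they drop out.
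  By \eqref{eq:curl}, what remains is
  \begin{align*}
    \theta^{ab}\nablab_a\nablab_bN_A
    =\Big[\{\Gammab_k,x^k\}_f+\{x^k,x^l\}_f\,\Gammab_k\Gammab_l\Big]N_A.
  \end{align*}
  The theorem follows because $\gamma^2\pi=\P^2$.
\end{proof}

\noindent When the $f$'s are chosen among the coordinates $u^a$, the
contraction with $\theta^{ab}$ selects one pair of indices at a time.
Hence \eqref{eq:CMshort}, for all $f$, is equivalent to
$\W_A(X,Y)=-\pi\Rb(X,Y)N_A$, which is the full system of
Codazzi-Mainardi equations.

The left-hand side of Theorem \ref{thm:CM} can be written in brackets as
well. Consider the vector $\Ct_A$ with components
\begin{align*}
  \Ct_A^{\,i}={}&\big\{\gamma^{-2}(\B_A)^i_k,x^k\big\}_f
  +\frac{1}{\gamma^2}\{x^j,x^l\}_f\,\Gammab^i_{jk}(\B_A)^k_l\\
  &-\frac{1}{\gamma^2}\sum_{B=1}^p
  \Big[\{n_A^k,x^l\}_f+\{x^r,x^l\}_f\,\Gammab^k_{rj}n_A^j\Big]
  (n_B)_k(\B_B)^i_l.
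\end{align*}

\begin{proposition}\label{prop:C}
  One has $\gamma^2\C_A=\P^2(\Ct_A)$. More precisely,
  \begin{align}\label{eq:Ctilde}
    \Ct_A=\C_A+\sum_{B=1}^p\theta^{ab}\ip{W_Be_a}{W_Ae_b}N_B.
  \end{align}
\end{proposition}

\begin{proof}
  By \eqref{eq:dictionary} we have
  $(W_Ae_b)^i=\gamma^{-2}(\B_A)^i_k\,\d_bx^k$. Hence, by
  \eqref{eq:connection} and \eqref{eq:curl}, the first line of
  $\Ct_A^{\,i}$ is the $i$-th component of
  $\theta^{ab}\nablab_a(W_Ae_b)$, and the second line is that of
  $-\theta^{ab}\sum_B\ip{\nablab_aN_A}{N_B}W_Be_b$. So $\Ct_A$ is
  \eqref{eq:C} with $\nablab_a(W_Ae_b)$ in place of $\nabla_a(W_Ae_b)$.
  The difference of these two vectors is normal, and is given by
  \eqref{eq:sym}.
\end{proof}

\begin{remark}\label{rem:correction}
  In \cite[Proposition 5.4]{AHH10} it is stated that $\C_A=\Ct_A$. (The
  formula there has the further term
  $-\gamma^{-2}\{x^j,x^l\}_f(\B_A)^i_k\Gammab^k_{jl}$, which is zero
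  because $\Gammab^k_{jl}=\Gammab^k_{lj}$.) The coefficient of $N_B$ in
  \eqref{eq:Ctilde} equals
  $\frac12\theta^{ab}\ip{[W_A,W_B]e_a}{e_b}$. Therefore $\C_A=\Ct_A$ for
  all $f$ exactly when $W_A$ commutes with every $W_B$. This is always
  so for hypersurfaces, but in general the projection is needed. Theorem
  \ref{thm:CM} is not affected, since $\C_A$ is defined through $\W_A$.
\end{remark}

\section{An embedded surface}\label{sec:surface}

\noindent The normal term in \eqref{eq:Ctilde} already appears for
surfaces in $\reals^4$. Take $\rho=1$, so that $\theta^{ab}=\eps^{ab}$,
and consider
\begin{align*}
  x(u,v)=\Big(u,\;v,\;\tfrac12(u^2-v^2),\;uv\Big)
\end{align*}
with the normal frame
\begin{align*}
  N_1=\frac{(-u,v,1,0)}{\sqrt{1+u^2+v^2}},\qquad
  N_2=\frac{(-v,-u,0,1)}{\sqrt{1+u^2+v^2}}.
\end{align*}
At the origin $e_1,e_2$ are orthonormal, and \eqref{eq:sym} gives
\begin{align*}
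  W_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  W_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{align*}
The Christoffel symbols of $\reals^4$ vanish, so $\C_1=0$ by Theorem
\ref{thm:CM}. On the other hand, \eqref{eq:Ctilde} gives
\begin{align*}
  \Ct_1=\big(\ip{W_2e_1}{W_1e_2}-\ip{W_2e_2}{W_1e_1}\big)N_2=-2N_2
\end{align*}
at the origin. Thus, for a submanifold of $\reals^m$ of arbitrary
codimension, the bracket form of the Codazzi-Mainardi equations is
$\P^2(\Ct_A)=0$, and the factor $\P^2$ cannot be omitted.

\end{document}
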